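# A short proof of the Bianchini–Gusev chain rule in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianchini and Gusev expressed $\operatorname{div}(\beta(u)B)$ in terms of the measures $\operatorname{div}B$ and $\operatorname{div}(uB)$, for steady nearly incompressible planar vector fields $B$. We give a short, self-contained proof that constructs no trajectories and disintegrates no measure. Pairing the inflow and outflow points on a circle gives a comparison principle for divergences, and the chain rule follows by compactness. We also give short proofs of their renormalization theorem and of their counterexample on the tangential set.

## 1. Introduction

For $\beta\in C^1(\mathbb R)$ and $a,b\in\mathbb R$, put
$$
f_1^\beta(a,b)=\int_0^1\beta'(a+s(b-a))\,ds,\qquad f_0^\beta(a,b)=\beta(a)-a f_1^\beta(a,b).
$$
Thus $\xi\mapsto f_0^\beta+f_1^\beta\xi$ is the secant of $\beta$ at $a$ and $b$, or the tangent if $a=b$. Both coefficients are linear in $\beta$, and continuous and symmetric in $(a,b)$. For $a\ne b$,
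$$
f_0^\beta=\frac{a\beta(b)-b\beta(a)}{a-b},\qquad f_1^\beta=\frac{\beta(a)-\beta(b)}{a-b}.
$$
Throughout, divergences are distributional, and "measure" means a locally finite signed Radon measure.

**Theorem 1 (chain rule).** *Let $\Omega\subset\mathbb R^2$ be open and $B\in L^1_{\rm loc}(\Omega;\mathbb R^2)$. Suppose that there is a measurable function $\rho$, nonzero a.e., such that $\rho B$ is locally bounded and divergence-free. Let $u\in L^\infty(\Omega)$, and suppose that*
$$
\lambda=\operatorname{div}B,\qquad \mu=\operatorname{div}(uB)
$$
*are measures. Then there are bounded Borel functions $u^\pm$ such that, for every $\beta\in C^1(\mathbb R)$,*
$$
\operatorname{div}(\beta(u)B)=f_0^\beta(u^+,u^-)\,\lambda+f_1^\beta(u^+,u^-)\,\mu. \tag{1}
$$

This contains the main theorem of Bianchini and Gusev [BG, Theorem 7.1]. There, in addition, $\Omega$ is simply connected, $B$ and $\rho$ are bounded, $B$ has bounded support, and $\lambda,\mu$ are finite. As in [BG], $\rho$ may change sign and need not be bounded away from zero.

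### Previous work

Ambrosio, De Lellis and Malý [ADM] obtained a chain rule for $BV$ fields, up to an error term on the tangential set. Without regularity, the chain rule fails in dimension three and higher [CGSW].

To my knowledge, the proof in [BG] is the only previous proof of the full planar theorem. It writes $\rho B=\nabla^\perp H$ and uses:

1. the Alberti–Bianchini–Crippa theorem that almost every level set of $H$ essentially consists of simple Lipschitz curves [ABC13];
2. disintegration of the equation onto level sets, and then onto their components, following [ABC14];
3. a density lemma for test functions on a Lipschitz curve;
4. Vol'pert's chain rule on each curve;
5. a proof that the traces on different curves form Borel functions, based on the monotone decomposition of [BT] and Hausdorff convergence of curves.

Later work also passes through curves. Gusev and Korobkov [GK] and Tione [T] treat less integrable fields when $\lambda=\mu=0$. Dribas and Gusev [DG] use the disintegration method and the measurability result of [BG]. For $BV$ fields, renormalization was extended to nonsteady densities in [BBG]. Bianchini and Bonicatto [BB] proved it in all dimensions through a partition into characteristics; see also [ABRV].

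### What is new

The main contribution is a proof that uses none of the five ingredients above. It has two parts.

* **A comparison principle** (Section 2). An inequality between the increments of functions $v_i$ implies the same inequality between the measures $|\operatorname{div}(v_i\rho B)|$. The proof uses only the finitely many points at which a level set meets a circle.
* **A compactness argument** (Section 3). It deduces (1) from the comparison principle. The functions $u^\pm$ are given by explicit formulas, so their measurability is immediate.

Beyond basic real analysis, including the Rademacher and Radon–Nikodym theorems, the proof of Theorem 1 uses two classical facts.

* **The one-dimensional area formula.** If $H$ is Lipschitz on a circle and $g\ge0$ is Borel, then $\int g|H'|=\int_{\mathbb R}\sum_{H(x)=h}g(x)\,dh$.
* **Crossing of paths.** If $x,x',y,y'$ are distinct points in this cyclic order on the boundary of a closed disc, then every path in the disc from $x$ to $y$ meets every path in the disc from $x'$ to $y'$.

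Testing with functions of $H$ and localizing to components are ideas from [ABC14, BG]. The counting argument in Lemma 3 is an elementary form of Moore's triod argument [M], which also underlies [ABC13].

The proof in [BG] additionally describes $u^\pm$ as traces along trajectories. That description is not part of the statement of their Theorem 7.1, and it is neither used nor reproved here.

Sections 4 and 5 are not needed for Theorem 1. They show that one can take $u^\pm=u$ a.e. on $\{B\neq0\}$, and they reprove the other two principal results of [BG].

## 2. A comparison principle

Fix a locally bounded, divergence-free Borel field $A$ on $\Omega$. Consider Borel functions $v:\Omega\to\mathbb R$ with $vA\in L^1_{\rm loc}$, and write
$$
Lv=\operatorname{div}(vA).
$$
Let $V$ be the space of those $v$ for which $Lv$ is a measure. Note that $1\in V$ and $L1=0$.

**Proposition 2 (comparison).** *Let $v_1,\dots,v_N\in V$, and let $v_0$ be Borel with $v_0A\in L^1_{\rm loc}$. Suppose that*
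$$
|v_0(y)-v_0(x)|\le\sum_{i=1}^N|v_i(y)-v_i(x)|\qquad\text{for all }x,y\in\Omega.
$$
*Then $v_0\in V$ and $|Lv_0|\le\sum_{i=1}^N|Lv_i|$.*

Fix an open disc $D_R(z)\Subset\Omega$. On it, $A=\nabla^\perp H$ for a Lipschitz function $H$. For a.e. $s\in(0,R)$, the disc $D=D_s(z)$, with outer normal $n$, has the following two properties.

**(a)** The derivative of $H$ along $\partial D$ has absolute value $|A\cdot n|$ a.e. The functions $v_iA\cdot n$, $0\le i\le N$, are integrable on $\partial D$.

**(b)** For $v\in\{1,v_1,\dots,v_N\}$ and every Lipschitz function $F$ on $\overline D$,
$$
\int_{\partial D}Fv\,A\cdot n=\int_DF\,d(Lv)+\int_DvA\cdot\nabla F\,dx. \tag{2}
$$

Property (a) follows from the theorems of Rademacher and Fubini. For a fixed smooth $F$, testing $\operatorname{div}(FvA)=F\,Lv+vA\cdot\nabla F$ with radial functions gives (2) for a.e. $s$. Use a countable $C^1$-dense family of such $F$, and then mollify a Lipschitz extension of a general $F$. This gives (b).

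Fix such a disc, and set
$$
P_h=\{x\in\partial D:H(x)=h\},\qquad \omega=\operatorname{sign}(A\cdot n).
$$
By the area formula, for a.e. $h$ the set $P_h$ is finite and $\omega=\pm1$ on it. Moreover, whenever $gA\cdot n$ is integrable,
$$
\int_{\partial D}g\,A\cdot n=\int_{\mathbb R}\sum_{x\in P_h}\omega(x)g(x)\,dh. \tag{3}
$$

**Lemma 3 (pairing).** *For a.e. $h$, the set $P_h$ has a partition $\Pi_h$ into pairs $(x,y)$ with $\omega(x)=-1$ and $\omega(y)=1$, such that*
$$
\int_{\mathbb R}\sum_{(x,y)\in\Pi_h}|v_i(y)-v_i(x)|\,dh\le|Lv_i|(D),\qquad i=1,\dots,N.
$$

*Proof.* The sets
$$
U_k=\{x\in\overline D:2^kH(x)\notin\mathbb Z\}
$$
decrease with $k$ and are relatively open in $\overline D$. Each has countably many components, which are relatively open and path connected.

Consider only nondyadic $h$ for which $P_h$ is finite and $\omega=\pm1$ on $P_h$. The components of $U_k$ partition $P_h$. These partitions become finer as $k$ increases, so they are eventually constant. Let $\Pi_h$ be the final partition.

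*Step 1: an estimate for the classes.* Let $v\in\{1,v_1,\dots,v_N\}$, and let $S$ be a component of $U_k$. Then $H(S)$ lies in an interval $I=(j2^{-k},(j+1)2^{-k})$. Take $\psi\in C_c^1(I)$ with $|\psi|\le1$, and put
$$
F=\mathbf 1_S\,\psi(H).
$$
Near each point of $\overline D$, the function $F$ coincides either with $\psi(H)$ or with $0$. This is clear at points of $U_k$, and near any other point $\psi(H)$ vanishes. Hence $F$ is Lipschitz and $A\cdot\nabla F=0$ a.e. By (2) and (3),
$$
\int_I\psi(h)\sum_{x\in P_h\cap S}\omega(x)v(x)\,dh=\int_DF\,d(Lv)\le|Lv|(S\cap D).
$$
Take the supremum over $\psi$, sum over $S$, and let $k\to\infty$. Fatou's lemma gives
$$
\int_{\mathbb R}\sum_{C\in\Pi_h}\Big|\sum_{x\in C}\omega(x)v(x)\Big|\,dh\le|Lv|(D). \tag{4}
$$
The integrand is measurable, being a limit of measurable functions.

*Step 2: for all but countably many $h$, every class has at most two points.* A class with at least three points meets three disjoint arcs of $\partial D$ whose endpoints have rational angles. There are countably many such triples of arcs. It therefore suffices to show that each triple occurs for at most one $h$.

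Suppose that $C\in\Pi_h$ and $C'\in\Pi_{h'}$, with $h\ne h'$, both meet all three arcs. In each arc, colour one point of $C$ red and one point of $C'$ blue. As we go around the circle, the colour changes at least three times, and hence at least four times. So four of the six points alternate in colour.

For large $k$, a multiple of $2^{-k}$ separates $h$ from $h'$. Then $C$ and $C'$ lie in different components of $U_k$. The two red points and the two blue points can thus be joined by disjoint paths in $\overline D$. This contradicts the crossing of paths.

*Step 3: the classes are pairs.* Take $v=1$ in (4). For a.e. $h$, the signs $\omega$ in each class sum to zero. By Step 2, each class therefore consists of two points of opposite signs. Now (4) with $v=v_i$ is the required estimate. ∎

*Proof of Proposition 2.* Put $\theta=\sum_{i=1}^N|Lv_i|$. By (3), the hypothesis and Lemma 3, for a.e. $s\in(0,R)$,
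$$
\Big|\int_{\partial D_s(z)}v_0A\cdot n\Big|
=\Big|\int_{\mathbb R}\sum_{(x,y)\in\Pi_h}\big(v_0(y)-v_0(x)\big)\,dh\Big|
\le\theta(D_s(z)).
$$
Let $\eta(x)=\zeta(|x|)$ be a mollifier supported in $D_R(0)$, with $\zeta$ nonincreasing. Multiplying by $-\zeta'(s)$ and integrating in $s$ gives
$$
|(Lv_0*\eta)(z)|\le(\theta*\eta)(z).
$$
The centre $z$ was arbitrary. Letting $\eta$ concentrate at the origin, we obtain $|\langle Lv_0,\varphi\rangle|\le\int|\varphi|\,d\theta$ for all $\varphi\in C_c^\infty(\Omega)$. This is the assertion. ∎

## 3. Proof of Theorem 1

Put $A=\rho B$ and $r=1/\rho$, so that $B=rA$. Choose Borel representatives such that $r$ is finite everywhere and $u$ takes values in $J=[-M,M]$, with $M>0$. Write $\|\beta\|$ for the norm in $C^1(J)$, and $\xi$ for the identity function on $J$. Set
$$
v_\beta=r\beta(u),\qquad \nu_\beta=Lv_\beta=\operatorname{div}(\beta(u)B),\qquad\sigma=|\lambda|+|\mu|.
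$$
Thus $\nu_1=\lambda$ and $\nu_\xi=\mu$.

**Step 1: $\nu_\beta$ is a measure.** For $x,y\in\Omega$, write $\Delta v=v(y)-v(x)$. Since $\beta$ agrees with its secant at $u(x)$ and $u(y)$,
$$
\Delta v_\beta=f_0^\beta(u(x),u(y))\,\Delta r+f_1^\beta(u(x),u(y))\,\Delta(ru). \tag{5}
$$
On $J^2$ we have $|f_0^\beta|,|f_1^\beta|\le C\|\beta\|$, with $C=1+M$. Proposition 2 gives
$$
|L(r\beta(u))|\le C\|\beta\|\,\big(|Lr|+|L(ru)|\big), \tag{6}
$$
that is, $|\nu_\beta|\le C\|\beta\|\sigma$. This step used only that $r,ru\in V$ and $|u|\le M$.

**Step 2: the density as a functional of $\beta$.** For $k\ge0$, let $m_k$ be a Borel density of $\nu_{\xi^k}$ with respect to $\sigma$. Define a linear functional $\ell_x$ on polynomials by $\ell_x(\xi^k)=m_k(x)$. Outside a single $\sigma$-null Borel set,
$$
|m_0(x)|+|m_1(x)|=1,\qquad|\ell_x(P)|\le C\|P\|
$$
for all polynomials $P$ with rational coefficients. These are dense in $C^1(J)$. So $\ell_x$ extends to a bounded linear functional on $C^1(J)$, and by approximation
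$$
d\nu_\beta(x)=\ell_x(\beta)\,d\sigma(x)\qquad\text{for every }\beta\in C^1(J). \tag{7}
$$

**Step 3: $\ell_x$ involves only two points.** Let $\mathcal K$ be the set of functionals
$$
\Lambda(\beta)=p\,f_0^\beta(a,b)+q\,f_1^\beta(a,b),\qquad a,b\in J,\quad|p|+|q|=1.
$$
They satisfy $\Lambda(1)=p$, $\Lambda(\xi)=q$ and $\|\Lambda\|\le C$. The set $\mathcal K$ is weak-$*$ compact, being a continuous image of the parameter set. We claim that $\ell_x\in\mathcal K$ for $\sigma$-a.e. $x$.

Call a finite family $\beta_1,\dots,\beta_N\in C^1(J)$ *large* if
$$
\min_{\Lambda\in\mathcal K}\sum_i|\Lambda(\beta_i)|>1.
$$
For a large family, (5) and homogeneity give
$$
|\Delta r|+|\Delta(ru)|\le\sum_i|\Delta v_{\beta_i}|
$$
for every pair of points. By Proposition 2, both $|\lambda|$ and $|\mu|$ are at most $\sum_i|\nu_{\beta_i}|$. Hence
$$
\sum_i|\ell_x(\beta_i)|\ge\tfrac12 \tag{8}
$$
for $\sigma$-a.e. $x$. After discarding one more null set, (8) holds simultaneously for the countably many large families of rational polynomials. Largeness is preserved by small perturbations in $C^1(J)$, so (8) then holds for all large families.

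Fix a remaining point $x$, and suppose that $\ell_x\notin\mathcal K$. Then no $\Lambda\in\mathcal K$ vanishes on $\ker\ell_x$. Indeed, such a $\Lambda$ would be a multiple of $\ell_x$, and the normalization would force $\ell_x=\pm\Lambda\in\mathcal K$. Therefore the open sets
$$
\{\Lambda:|\Lambda(\beta)|>1\},\qquad\beta\in\ker\ell_x,
$$
cover $\mathcal K$. A finite subcover gives a large family contained in $\ker\ell_x$, contradicting (8).

This proves the claim. For $\sigma$-a.e. $x$ there are thus $a,b\in J$ with
$$
\ell_x(\beta)=m_0(x)f_0^\beta(a,b)+m_1(x)f_1^\beta(a,b)\qquad\text{for all }\beta. \tag{9}
$$

**Step 4: a Borel choice of $a$ and $b$.** We recover the two points from the moments $m_k$, as in Prony's classical method. By (9), $\ell_x$ vanishes on $(\xi-a)(\xi-b)$ and on $\xi(\xi-a)(\xi-b)$. Thus
$$
m_2-(a+b)m_1+ab\,m_0=0,\qquad m_3-(a+b)m_2+ab\,m_1=0.
$$
This linear system for $(a+b,ab)$ has determinant
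$$
\delta=m_0m_2-m_1^2=-(m_1-am_0)(m_1-bm_0).
$$

If $\delta(x)\ne0$, then $a$ and $b$ are the roots of
$$
\delta\,\xi^2-(m_0m_3-m_1m_2)\,\xi+(m_1m_3-m_2^2)=0.
$$
Let $u^-(x)\le u^+(x)$ be these roots.

If $\delta(x)=0$, then $m_1=cm_0$ for some $c\in\{a,b\}$. In particular $m_0\ne0$, and (9) reads $\ell_x(\beta)=m_0\beta(c)$. So (9) also holds with the pair $(c,c)$, and we put $u^\pm(x)=m_1(x)/m_0(x)$.

On the discarded null set put $u^\pm=0$. The functions $u^\pm:\Omega\to J$ are Borel and independent of $\beta$. Since $m_0\sigma=\lambda$ and $m_1\sigma=\mu$, equations (7) and (9) give (1). ∎

## 4. The classical formula and renormalization

In this section "a.e." refers to Lebesgue measure, and $\nu^a$ denotes the density of the absolutely continuous part of a measure $\nu$.

**Proposition 4.** *Under the hypotheses of Theorem 1, for every $\beta\in C^1(\mathbb R)$,*
$$
\nu_\beta^a=(\beta(u)-u\beta'(u))\,\lambda^a+\beta'(u)\,\mu^a\qquad\text{a.e. on }\{B\ne0\}. \tag{10}
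$$
*Consequently, in Theorem 1 one can take $u^+=u^-=u$ a.e. on $\{B\ne0\}$.*

*Proof.* Formula (10) is local, so we may assume that $\Omega$ is bounded. Define a linear functional $g_x$ on polynomials by $g_x(\xi^k)=\nu^a_{\xi^k}(x)$. Let $\varphi,\psi$ be affine functions on $\mathbb R^2$. By the Leibniz rule for smooth factors, $\operatorname{div}(\psi(u-\varphi)^kB)$ is a measure whose absolutely continuous part has density
$$
E_k(x)=\psi\,g_x\big((\xi-\varphi(x))^k\big)+(u-\varphi)^kB\cdot\nabla\psi-k\psi(u-\varphi)^{k-1}B\cdot\nabla\varphi.
$$
The last term is absent when $k=0$.

Apply (6) with $\psi r$ and $u-\varphi$ in place of $r$ and $u$. This gives
$$
|E_k|\le C_k\,(|E_0|+|E_1|)\quad\text{a.e.},
$$
where $C_k$ is uniform when the coefficients of $\varphi$ stay bounded. By using rational coefficients and continuity, we can choose the exceptional set independently of $k,\varphi,\psi$.

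At a remaining point $x$ with $B(x)\ne0$, choose $\varphi,\psi$ so that
$$
\psi(x)=1,\quad\varphi(x)=u(x),\quad B(x)\cdot\nabla\psi=-g_x(1),\quad B(x)\cdot\nabla\varphi=g_x(\xi-u(x)).
$$
Then $E_0(x)=E_1(x)=0$. Hence $g_x((\xi-u(x))^k)=E_k(x)=0$ for all $k\ge2$. Taylor expansion at $u(x)$ proves (10) for polynomials, and (6) extends it to $C^1$.

Finally, let $Z$ be a Lebesgue-null Borel set carrying the singular part of $\sigma$. By (10), formula (1) remains true if we redefine $u^\pm=u$ on $\{B\ne0\}\setminus Z$. ∎

The next theorem contains the renormalization theorem and the weak Sard theorem of [BG, Section 8]. We use one standard fact: a $BV_{\rm loc}$ field $B$ is a.e. differentiable in the $L^1$ sense, and its differential vanishes a.e. on $\{B=0\}$ [AFP, Theorem 3.83 and Proposition 3.73]. In the plane this gives
$$
\int_{D_s(x)}|B|=o(s^3)\quad\text{as }s\to0,\quad\text{for a.e. }x\in\{B=0\}. \tag{11}
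$$

**Theorem 5.** *Let $B\in L^\infty_{\rm loc}\cap BV_{\rm loc}(\Omega;\mathbb R^2)$ and $\rho\in L^\infty_{\rm loc}(\Omega)$, with $\operatorname{div}(\rho B)=0$.*

1. *If $u\in L^\infty((0,T)\times\Omega)$ solves $\partial_t(\rho u)+\operatorname{div}(\rho uB)=0$, then so does $\beta(u)$, for every $\beta\in C^1(\mathbb R)$.*
2. *If $\rho\ne0$ a.e. and $\rho B=\nabla^\perp H$ with $H$ locally Lipschitz, then the image under $H$ of Lebesgue measure on $\{\nabla H=0\}$ is singular.*

*Proof.* (1) Put $A=\rho B$, and let $u_\varepsilon$ be a mollification of $u$ in time. Fix $t\in(\varepsilon,T-\varepsilon)$. The function $w=u_\varepsilon(t,\cdot)$ satisfies
$$
\operatorname{div}(wA)=g,\qquad g=-\rho\,\partial_tu_\varepsilon(t,\cdot)\in L^\infty_{\rm loc}.
$$
Let $\eta_s$ be a standard spatial mollifier. By (11), for a.e. $x\in\{B=0\}$,
$$
|(g*\eta_s)(x)|\le Cs^{-3}\int_{D_s(x)}|B|\longrightarrow0.
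$$
So $g=0$ a.e. on $\{B=0\}$; compare the locality result [BBG, Proposition 6.2]. Also $g=0$ on $\{\rho=0\}$. Thus $g=0$ a.e. on $\{A=0\}$.

Apply (6) and Proposition 4 to the field $A$, with density $1$. By (6), $\operatorname{div}(\beta(w)A)$ is a function bounded by a constant times $|g|$. By (10), it equals $\beta'(w)g$ a.e. on $\{A\ne0\}$, and hence a.e. in $\Omega$. Therefore
$$
\partial_t(\rho\beta(u_\varepsilon))+\operatorname{div}(\beta(u_\varepsilon)A)=0.
$$
Let $\varepsilon\to0$.

(2) Let $H_k(x)$ be the mean of $H$ over the dyadic square $Q_k(x)$ of side $2^{-k}$ containing $x$. By Poincaré's inequality and (11), for a.e. $x\in\{\nabla H=0\}$,
$$
|H_{k+1}(x)-H_k(x)|\le C2^k\int_{Q_k(x)}|\nabla H|=o(4^{-k}).
$$
Summing gives $|H(x)-H_k(x)|=o(4^{-k})$. By Egorov's theorem, $\{\nabla H=0\}$ is, up to a null set, a countable union of compact sets $K$ on which this holds uniformly. Each $H(K)$ is covered by $O(4^k)$ intervals of length $o(4^{-k})$, so it is null. ∎

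## 5. The counterexample in closed form

For a $BV$ field $B$, let $\mathsf M(z)=\lim_{s\to0}DB(D_s(z))/|DB|(D_s(z))$. The *tangential set* consists of the points where $\mathsf M(z)$ and the $L^1$ approximate limit $\tilde B(z)$ exist and satisfy $\mathsf M(z)\tilde B(z)=0$.

It was asked in [ADM] whether the Cantor part of $\operatorname{div}B$ vanishes on this set when $B$ is steady nearly incompressible. Bianchini and Gusev gave a negative answer by an iterated subdivision of trapezia. The example below is modelled on theirs, but is written directly in binary digits.

**Theorem 6.** *On $\Omega=\{(x,t):0<t<1,\ 0<x<1-t/2\}$ there are a bounded $BV$ field $B$ and a function $\rho:\Omega\to\{1,2\}$ with $\operatorname{div}(\rho B)=0$, such that:*

1. *$\operatorname{div}B$ is nonzero, nonpositive, and equal to its Cantor part;*
2. *$|\operatorname{div}B|$-a.e. point lies in the tangential set;*
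3. *at $|\operatorname{div}B|$-a.e. point, $\rho$ has no approximate limit;*
4. *$\operatorname{div}(\beta(\rho)B)=(2\beta(1)-\beta(2))\operatorname{div}B$ for every $\beta$.*

*Proof.* Write $s_n$ for the binary digits of $s\in(0,1)$, using terminating expansions for dyadic numbers. Define
$$
c(t)=\sum_{n\ge1}t_n4^{-n},\qquad\tau(h)=\sum_{n\ge1}h_{2n}2^{-n},\qquad G(h)=|\{y\in(0,1):2c(y)<h\}|.
$$
The function $c$ is strictly increasing, so $G:\mathbb R\to[0,1]$ is continuous and nondecreasing. The series for $c$ converges in $BV$, so $Dc$ is concentrated on the dyadic numbers.

The map $(y,s)\mapsto2c(y)+c(s)$ interlaces digits. It sends Lebesgue measure on the unit square to Lebesgue measure on $(0,1)$, and $\tau(2c(y)+c(s))=s$. Hence
$$
X(h,t):=h-\tfrac12|\{z\in(0,h):\tau(z)<t\}|=h-\tfrac12\int_0^tG(h-c(s))\,ds.
$$
The function $X$ is Lipschitz. Its derivatives are, a.e.,
$$
\partial_hX=r:=1-\tfrac12\mathbf 1_{\{\tau(h)<t\}},\qquad\partial_tX=e:=-\tfrac12G(h-c(t)).
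$$
Thus $\Phi(h,t)=(X(h,t),t)$ is a bi-Lipschitz map of $(0,1)^2$ onto $\Omega$, with Jacobian $r$. Put
$$
b=e\circ\Phi^{-1},\qquad B=(b,1),\qquad\rho=(1/r)\circ\Phi^{-1}.
$$
Since $\partial_t\Phi=B\circ\Phi$, changing variables gives
$$
\operatorname{div}(wB)=\Phi_\#\big[\partial_t\big(r\,(w\circ\Phi)\big)\big] \tag{12}
$$
for bounded $w$, whenever $r\,(w\circ\Phi)$ has uniformly bounded variation in $t$.

Let $\kappa$ be the image of $dh$ under $h\mapsto\Phi(h,\tau(h))$. By (12),
$$
\operatorname{div}(\beta(\rho)B)=\big(\tfrac12\beta(2)-\beta(1)\big)\kappa.
$$
This gives $\operatorname{div}(\rho B)=0$, $\operatorname{div}B=-\kappa/2$, and assertion 4.

*Assertion 1.* The measure $\kappa$ is carried by the image of the graph of $\tau$, which is Lebesgue null. Requiring $(h,\tau(h))$ to lie in a given square of the $4^{-n}$-grid fixes $3n$ digits of $h$. Hence $\kappa(D_s(z))\le Cs^{3/2}$, and $\kappa$ vanishes on sets of finite $\mathcal H^1$ measure. So $\operatorname{div}B$ has neither an absolutely continuous part nor a jump part.

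*Bounded variation and assertion 2.* Let $Y\subset\Omega$ be the set where $t$ is dyadic. The field $B$ is continuous at every point outside $Y$. The function $e$ is monotone in $t$, and for $t<t'$,
$$
\int_0^1\big(e(h,t')-e(h,t)\big)\,dh\le\tfrac12\big(c(t')-c(t)\big).
$$
So $\partial_te$ is concentrated where $t$ is dyadic. By (12), $\operatorname{div}(bB)$ is a finite measure, which outside $Y$ equals $b\operatorname{div}B=b\,\partial_xb$.

Since $b$ is continuous and monotone in $x$, we have $\partial_x(b^2)=2b\,\partial_xb$. Therefore $\partial_tb=\operatorname{div}(bB)-\partial_x(b^2)$ is a finite measure, and
$$
\partial_tb+b\,\partial_xb=0\qquad\text{on }\Omega\setminus Y.
$$
Thus $B\in BV$, and $\mathsf MB=0$ holds $|DB|$-a.e. outside $Y$. Since $\kappa\ll|DB|$ and $\kappa(Y)=0$, assertion 2 follows.

*Assertion 3.* For a.e. $h$, the number $t=\tau(h)$ has digits $(t_{n+1},t_{n+2})=(0,1)$ for infinitely many $n\ge2$. For such an $n$, let $Q$ be the square of the $4^{-n}$-grid containing $(h,t)$.

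For a.e. $(h',t')\in Q$, the numbers $\tau(h')$ and $t'$ have the same first $n$ digits. The next two digits of $t'$ are $(0,1)$, while those of $\tau(h')$ are equidistributed. So $r=\frac12$ on at least a quarter of $Q$, and $r=1$ on at least half of $Q$. Hence $r$ has no approximate limit at $(h,t)$. Since $\Phi$ is bi-Lipschitz, $\rho$ has none at $\Phi(h,t)$. ∎
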